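\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\SSS}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\YY}{\mathcal Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\Pyr}{\operatorname{Pyr}}
\newcommand{\pyr}{\operatorname{pyr}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\supp}{\operatorname{supp}}

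\title{The Hibi--Li inequalities for the $\mathbf{cd}$-index,\\
with a sharp bound for every induced subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$, let $D(P)$ be the $\cc\dd$-index of its chain
polytope minus that of its order polytope. We prove that
$D(P)\geq\Pyr D(P\setminus p)\geq0$ coefficientwise for every $p\in P$,
where $\Pyr$ is the pyramid operator. So the Hibi--Li inequalities, which
Fourier proved for face numbers, hold for all flag numbers. For every
poset $P'$ we also obtain the exact minimum of $D(P)$ over the
$n$-element posets that contain $P'$ as an induced subposet. Goel's sharp
lower bound is the case of face numbers and of one five-element poset
$P'$. We determine when each flag number and each $\cc\dd$-coefficient of
the two polytopes agree. More generally, the $\cc\dd$-index of a marked
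chain-order polytope increases weakly with the set of chain coordinates,
and this set need not be an order ideal.
\end{abstract}

{\small\noindent\textit{Keywords:} order polytope, chain polytope, flag
numbers, $\cc\dd$-index, marked poset, Hibi--Li conjecture.\par}

\section{Introduction}\label{sec:intro}
This paper extends the sharp form of the Hibi--Li inequalities from faces
to flags of faces, and from one induced subposet to all of them. Let $P$
be a poset with $n$ elements, and let $\OO(P)$ and $\CC(P)$ be Stanley's
order and chain polytopes \cite{Stanley}. Write $f_k(Q)$ for the number of
$k$-dimensional faces of a polytope $Q$, and put
$F_Q(t)=\sum_{k\geq0}f_k(Q)t^k$. Let $X_{k,l}$ be the poset formed by one
element, an antichain of $k$ elements below it and an antichain of $l$
elements above it, and let $X=X_{2,2}$. We say that $P$ \emph{contains}
$P'$ if an induced subposet of $P$ is isomorphic to $P'$.

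Hibi and Li showed that $\OO(P)$ and $\CC(P)$ are unimodularly equivalent
if and only if $P$ does not contain $X$, and they conjectured that
$f_k(\OO(P))\leq f_k(\CC(P))$ for all $k$
\cite[Theorem~2.1 and Conjecture~2.4]{HL}. Equality always holds for $k=0$
\cite{Stanley} and for $k=1$ \cite[Theorem~2.1]{HLSS}. After partial
results in \cite{AFJ,FHL,FLM}, Fourier proved the inequality
\cite[Theorem~1.1]{Fourier}. Goel \cite{Goel} and Fourier
\cite[Theorem~8.2]{Fourier} showed independently that it is strict for
$2\leq k\leq n-1$ when $P$ contains $X$. Goel's result is quantitative.

\begin{theorem}[{\cite[Theorem~4.1]{Goel}}]\label{thm:goel}
If $P$ contains $X$, then $F_{\CC(P)}-F_{\OO(P)}\geq t^2(1+t)^{n-3}$
coefficientwise. The bound is attained for every $n\geq5$.
\end{theorem}

The \emph{flag number} $f_I(Q)$ counts the chains of faces whose set of
dimensions is $I$. The flag numbers are encoded by the $\cc\dd$-index
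$\Psi(Q)$, a polynomial in two noncommuting variables, and each of them is
a nonnegative combination of its coefficients. Taking a pyramid acts on
$\Psi$ by a linear operator $\Pyr$ with nonnegative coefficients
(Section~\ref{sec:defs}). Put
\[
D(P)=\Psi(\CC(P))-\Psi(\OO(P)).
\]
All inequalities between polynomials below are coefficientwise.

\begin{theorem}\label{thm:main}
Let $P$ be a poset with $n$ elements.
\begin{enumerate}
\item[(a)] For every $p\in P$ we have $D(P)\geq\Pyr D(P\setminus p)\geq0$.
\item[(b)] If $P$ contains an $m$-element poset $P'$, then
\[
D(P)\geq\Pyr^{n-m}D(P'),\qquad
F_{\CC(P)}-F_{\OO(P)}\geq(1+t)^{n-m}\bigl(F_{\CC(P')}-F_{\OO(P')}\bigr).
\]
For every $P'$ and every $n\geq m$, some $n$-element poset containing $P'$
attains both bounds.
\item[(c)] In particular, for the posets that contain $X$ the sharp bound is
\[
D(P)\geq\Pyr^{n-5}\bigl(\cc^2\dd\cc+\cc^3\dd+\dd^2\cc+\dd\cc\dd+2\cc\dd^2\bigr).
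\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:goel} is the second inequality of (b) for $P'=X$. Other
choices of $P'$ improve it already for face numbers. For example, if $P$
contains $X_{k,l}$, then $f_2(\CC(P))-f_2(\OO(P))$ is at least
$(2^k-k-1)(2^l-l-1)$ (Proposition~\ref{prop:X}), where
Theorem~\ref{thm:goel} gives $1$. Part (c) also settles every equality case.

\begin{corollary}\label{cor:equality}
If $P$ does not contain $X$, then $D(P)=0$. If $P$ contains $X$, then the
words $\cc^n$, $\dd\cc^{n-2}$ and $\cc\dd\cc^{n-3}$ have coefficient zero
in $D(P)$, and all other words of degree $n$ have positive coefficients.
In that case, for $I\subseteq\{0,\ldots,n-1\}$, we have
$f_I(\OO(P))=f_I(\CC(P))$ if and only if $I\subseteq\{0,1\}$.
\end{corollary}

We derive Theorem~\ref{thm:main} from a result on the marked chain-order
polytopes $\OO_C(P,\lambda)$ of Fang, Fourier, Litza and Pegel
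\cite{FFLP}. Here $\lambda$ assigns fixed values, called marks, to some
elements of $P$, and $C$ is an arbitrary set of unmarked elements
(Section~\ref{sec:switch}).

\begin{theorem}\label{thm:marked}
Let $(P,\lambda)$ be a marked poset, let $C\subseteq C'$ be sets of
unmarked elements, and put
$D_{C,C'}(P,\lambda)=\Psi(\OO_{C'}(P,\lambda))-\Psi(\OO_C(P,\lambda))$.
\begin{enumerate}
\item[(a)] We have $D_{C,C'}(P,\lambda)\geq0$.
\item[(b)] If $p\in C'$ and every mark below $p$ is smaller than every
mark above $p$, then
$D_{C,C'}(P,\lambda)\geq\Pyr D_{C\setminus p,\,C'\setminus p}(P\setminus p,\lambda)$.
\item[(c)] The polytopes $\OO_C(P,\lambda)$ and $\OO_{C'}(P,\lambda)$ have
equally many facets if and only if they are unimodularly equivalent.
\end{enumerate}
\end{theorem}

For face numbers and order ideals $C$ and $C'$, part (a) was conjectured
in \cite[Conjecture~5.3]{FF} and proved in \cite[Theorem~8.1]{Fourier}.
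The Hibi--Li problem for arbitrary $C$ is considered in
\cite[Section~7]{FFLP}, where the case of facets is treated for ranked
posets. Table~\ref{tab:compare} summarizes the comparison. An expanded
version of \cite{Goel} is announced there; we have not seen it.

\begin{table}[htb]
\centering\small
\caption{The results of this paper and the closest earlier ones.}\label{tab:compare}
\vspace{2pt}
\begin{tabular}{@{}p{0.48\textwidth}@{\hspace{0.04\textwidth}}p{0.48\textwidth}@{}}
\toprule
This paper & Earlier work\\
\midrule
$\Psi(\OO(P))\leq\Psi(\CC(P))$, hence the inequality for all flag numbers.
& Face numbers \cite[Theorem~1.1]{Fourier}.\\
\addlinespace
Sharp lower bound on $D(P)$, given any induced subposet $P'$.
& Face numbers, for $P'=X$ \cite[Theorem~4.1]{Goel}.\\
\addlinespace
Equality cases for all flag numbers and $\cc\dd$-coefficients.
& Face numbers \cite{Goel}, \cite[Theorem~8.2]{Fourier}.\\
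\addlinespace
Monotonicity of $\Psi(\OO_C(P,\lambda))$ for arbitrary $C$.
& Face numbers, for order ideals $C$ \cite[Theorem~8.1]{Fourier}; facets,
for ranked posets \cite{FFLP}.\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Outline of the proof.}
Like Fourier, we add one element to $C$ at a time. Such a \emph{switch}
replaces the fibres $[L(u),U(u)]$ over a polytope $B$ by the fibres
$[0,U(u)-L(u)]$, and the subdivisions of $B$ defined by $L$ and $U$ are
transverse. We write the change $\Delta(B)$ of the $\cc\dd$-index as an
alternating sum over four small perturbations of a prism, and we sweep all
four with the same hyperplane. By a formula of C.~W.~Lee \cite{Lee}, each
vertex contributes a term that is computed in its vertex figure.
Transversality implies that the terms of one vertex form an alternating
sum of the same kind in smaller dimension, so $\Delta(B)\geq0$ by
induction. A sweep almost parallel to a facet $F$ of $B$ gives the stronger
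inequality $\Delta(B)\geq\Pyr\Delta(F)$. To delete an element $p$, we
switch $p$ first; this is why we need sets $C$ that are not order ideals.
On the facet $x_p=0$, each later switch is then the corresponding switch
for $P\setminus p$.

Apart from basic facts on polytopes \cite{Ziegler}, the proofs of
Theorems~\ref{thm:main} and~\ref{thm:marked} rely on two cited results:
the existence of the $\cc\dd$-index \cite{BK} and the pyramid formula
\eqref{eq:pyr} of Ehrenborg and Readdy. Corollary~\ref{cor:equality} also
uses the criterion of Hibi and Li and the equalities for $f_0$ and $f_1$
recalled above. Whatever we borrow from \cite{Fourier,Goel,Lee} is
credited where it appears and proved again.

\section{Preliminaries}\label{sec:defs}
\paragraph{Order and chain polytopes.}
The polytope $\OO(P)$ consists of the order-preserving maps $P\to[0,1]$.
The polytope $\CC(P)$ consists of the $x\in\mathbb R^P_{\geq0}$ whose sum
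over each chain is at most $1$. Two polytopes in $\mathbb R^n$ are
\emph{unimodularly equivalent} if one is the image of the other under an
affine map with linear part in $GL_n(\mathbb Z)$. We write $\dir Q$ for
the linear space parallel to the affine hull of $Q$.

\paragraph{Flags and the $\cc\dd$-index.}
A \emph{flag} of an $n$-dimensional polytope $Q$ is a chain
$G_1\subsetneq\cdots\subsetneq G_k\subsetneq Q$ of nonempty faces, with
$k\geq0$. Its \emph{least face} is $G_1$, or $Q$ if $k=0$. Its \emph{type}
is $I=\{\dim G_1,\ldots,\dim G_k\}$, and $f_I(Q)$ is the number of flags
of type $I$. Let $\bb$ and $\ee$ be noncommuting variables; in the usual
notation, $\ee=\mathbf a-\bb$. The \emph{weight} of a flag of type $I$ is
the word $w_0\cdots w_{n-1}$ with $w_i=\bb$ for $i\in I$ and $w_i=\ee$
otherwise. Let $\Psi(Q)$ be the total weight of all flags. Thus $\Psi=1$
for a point, and we put $\Psi(\varnothing)=0$. By \cite{BK}, $\Psi(Q)$ is
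a polynomial in
\[
\cc=\ee+2\bb,\qquad \dd=\ee\bb+\bb\ee+2\bb\bb,
\]
called the \emph{$\cc\dd$-index}. Inequalities always refer to the
coefficients of words in $\cc$ and $\dd$.

In a $\cc\dd$-word of degree $n$, each $\cc$ occupies one of the positions
$0,\ldots,n-1$, and each $\dd$ occupies two consecutive ones. Writing
$[w]\Psi$ for the coefficient of $w$, we obtain by expansion
\begin{equation}\label{eq:flag}
f_I(Q)=\sum_w\,[w]\Psi(Q)\prod_{\cc\text{ at }i}\bigl(1+|I\cap\{i\}|\bigr)
\prod_{\dd\text{ at }i,\,i+1}|I\cap\{i,i+1\}|.
\end{equation}

\paragraph{Sections.}
An affine function $\xi$ is \emph{generic} for $Q$ if it vanishes at no
vertex. The \emph{section} $Q^\xi$ is then $Q\cap\{\xi=0\}$. Call a face
\emph{cut} if $\xi$ takes both signs on it. The map $G\mapsto G^\xi$ is an
isomorphism from the poset of cut faces onto the poset of nonempty faces
of $Q^\xi$, and it lowers dimensions by one. Hence the flags of $Q$ whose
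least face is cut correspond to the flags of $Q^\xi$, and the weights
differ by an initial letter $\ee$. The \emph{vertex figure} $Q_v$ is a
section by a hyperplane that separates the vertex $v$ from the other
vertices. Its nonempty faces are the sections $G_v$ of the faces
$G\supsetneq\{v\}$.

\paragraph{Pyramids.}
Let $\partial$ be the derivation with $\partial\cc=\dd$ and
$\partial\dd=\dd\cc$. The pyramid over a nonempty polytope $Q$ satisfies
$F_{\pyr(Q)}=1+(1+t)F_Q$ and
\begin{equation}\label{eq:pyr}
\Psi(\pyr(Q))=\Pyr\Psi(Q),\qquad\text{where }\Pyr w=\cc w+\partial w.
\end{equation}
In \cite[Theorem~5.2]{ER} the operator is written as $w\cc+\partial'w$,
for the derivation with $\partial'\cc=\dd$ and $\partial'\dd=\cc\dd$. The
two forms agree because $\partial'w-\partial w=\cc w-w\cc$. Clearly $\Pyr$
preserves inequalities.

\section{Marked chain-order polytopes and Fourier's method}\label{sec:switch}
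This section adapts \cite[Sections~3--5]{Fourier} to arbitrary sets $C$
and to flags.

\paragraph{Marked chain-order polytopes.}
A \emph{marked poset} $(P,\lambda)$ is a finite poset with an
order-preserving real function $\lambda$ on a set of \emph{marked}
elements, which includes all minimal and maximal elements. Our points $x$
have one coordinate for each unmarked element, and we put $x_p=\lambda(p)$
for marked $p$. For a set $C$ of unmarked elements, $\OO_C(P,\lambda)$ is
defined by $x_p\geq0$ for $p\in C$ and by
\begin{equation}\label{eq:chain}
x_{p_0}+x_{p_1}+\cdots+x_{p_k}\leq x_{p_{k+1}}
\end{equation}
for all chains $p_0<\cdots<p_{k+1}$ with $k\geq0$,
$p_1,\ldots,p_k\in C$ and $p_0,p_{k+1}\notin C$. (Only saturated chains
are listed in \cite{FFLP}; the other inequalities follow by refining the
chain.) If we adjoin to an unmarked poset $P$ a least element marked $0$
and a greatest element marked $1$, then $C=\varnothing$ gives $\OO(P)$ and
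$C=P$ gives $\CC(P)$.

Let $q$ be unmarked. A \emph{lower chain} of $q$ is a chain
$p_0<p_1<\cdots<p_k$ below $q$, and an \emph{upper chain} is a chain
$p_1<\cdots<p_k<p_{k+1}$ above $q$, under the same conditions on $k$ and
on membership in $C$. Put
\[
L_q(x)=\max\,(x_{p_0}+x_{p_1}+\cdots+x_{p_k}),\qquad
U_q(x)=\min\,(x_{p_{k+1}}-x_{p_1}-\cdots-x_{p_k}),
\]
over the lower and the upper chains of $q$, respectively.

\paragraph{Schedules.}
Let $W\subseteq P$ contain the marked elements. A \emph{schedule} on $W$
assigns an interval $[\alpha_p,\beta_p]$ to each $p\in W$ so that
$\beta_p\leq\alpha_{p'}$ whenever $p<p'$. The interval must be a point if
$p\notin C$, and the point $\lambda(p)$ if $p$ is marked. Every schedule
extends to $P$: add the elements one at a time, and give each new element
the largest right endpoint already assigned below it.

A schedule on $P$ determines a point $x$, with $x_p=\beta_p-\alpha_p$ for
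$p\in C$ and $x_p=\alpha_p$ otherwise. This point lies in
$\OO_C(P,\lambda)$, and \eqref{eq:chain} is tight exactly when the
intervals of the chain \emph{abut}, that is,
$\beta_{p_i}=\alpha_{p_{i+1}}$ for all $i$. Conversely, every
$x\in\OO_C(P,\lambda)$ comes from its \emph{earliest} schedule, in which
$\alpha_p=L_p(x)$ for $p\in C$. Indeed, for $p<p'$ the inequality
$\beta_p\leq\alpha_{p'}$ follows from the definition of $L_{p'}$ if
$p'\in C$, and from \eqref{eq:chain} otherwise. Dually, $x$ comes from its
\emph{latest} schedule, in which $\beta_p=U_p(x)$ for $p\in C$.

\paragraph{Switches.}
For functions $g_-\leq g_+$ on a polytope $E$, write
\[
[g_-,g_+]_E=\{(u,z):u\in E,\ g_-(u)\leq z\leq g_+(u)\}.
\]
Let $q\notin C$ be unmarked. The \emph{switch} of $q$ replaces $C$ by
$C\cup\{q\}$. Its \emph{base} is $B=\OO_C(P\setminus q,\lambda)$, and we
regard $L=L_q$ and $U=U_q$ as functions on $B$. A lower chain of $q$
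followed by an upper chain gives an inequality \eqref{eq:chain} of $B$, so
$L\leq U$ on $B$. In the earliest schedule of $u\in B$ we have
$L(u)=\max_{p<q}\beta_p$. With $z=x_q$,
\begin{equation}\label{eq:fibres}
\OO_C(P,\lambda)=[L,U]_B,\qquad \OO_{C\cup\{q\}}(P,\lambda)=[0,U-L]_B.
\end{equation}
Indeed, in both cases the inequalities without $x_q$ are those of $B$.
Before the switch, $q$ can only end or start a chain, which gives
$L\leq z\leq U$. After it, $z\geq0$, and $q$ can only stand between a
lower and an upper chain, which gives $L+z\leq U$.

\paragraph{Subdivisions.}
Let $g$ be the maximum of finitely many affine functions on $B$, its
\emph{terms}. A term is \emph{active} at $u$ if its value there is $g(u)$.
The \emph{cells} of the subdivision $\YY(g)$ are the projections of the
nonempty bounded faces of $\{(u,z):u\in B,\ z\geq g(u)\}$. Two points lie
in the relative interior of the same cell exactly when they have the same
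tight inequalities of $B$ and the same active terms. If $u$ lies in the
relative interiors of a face $E$ and of a cell $Y$, then $\dir Y$ is the
subspace of $\dir E$ on which the linear parts of the active terms agree.
Put
\[
\BB=\YY(0),\qquad\SSS=\YY(L),\qquad\TT=\YY(-U),\qquad\RR=\YY(L-U).
\]
For $s,t>0$, the active terms of $sL-tU$ come from the pairs of active
terms of $L$ and $-U$, so $\YY(sL-tU)=\RR$.

The next proposition extends \cite[Proposition~5.2]{Fourier}. The idea of
clipping at a level between $L$ and $U$ is taken from that proof.

\begin{proposition}\label{prop:transverse}
Let $u\in B$ lie in the relative interiors of $E\in\BB$, $S\in\SSS$,
$T\in\TT$ and $R\in\RR$. Then $\dim R+\dim E=\dim S+\dim T$.
\end{proposition}
\begin{proof}
As $\dir R=\dir S\cap\dir T$, we must show that $\dir E=\dir S+\dir T$. If
$L(u)=U(u)$, any active lower chain and any active upper chain together
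form a chain that is tight at $u$. Then $\dir S=\dir T=\dir E$. So let
$L(u)<\theta<U(u)$, and let $[\alpha_p,\beta_p]$ be the earliest schedule
of $u$ on $P\setminus q$. Take $h\in\dir E$, with $h_p=0$ for marked $p$.

Call $p\in C$ \emph{bound} if $p=p_i$ in some chain for which
\eqref{eq:chain} is tight at $u$. In that case put
$\alpha'_p=h_{p_0}+\cdots+h_{p_{i-1}}$ and $\beta'_p=\alpha'_p+h_p$. These
numbers do not depend on the chain: splicing two tight chains at $p$ gives
a tight chain, since its intervals abut, and $h$ satisfies the homogeneous
equation of every tight chain. For $p\notin C$ put
$\alpha'_p=\beta'_p=h_p$. Along every tight chain we now have
\begin{equation}\label{eq:abut}
\beta_{p_i}=\alpha_{p_{i+1}},\qquad\beta'_{p_i}=\alpha'_{p_{i+1}}
\qquad(0\leq i\leq k).
\end{equation}
Let $\chi(y)=1$ for $y<\theta$ and $\chi(y)=0$ otherwise, and define
\[
h^-_p=\begin{cases}
\chi(\alpha_p)h_p&\text{if }p\notin C,\\
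\chi(\beta_p)\beta'_p-\chi(\alpha_p)\alpha'_p&\text{if $p$ is bound},\\
h_p&\text{if $p\in C$ is not bound and }p<q,\\
0&\text{otherwise.}
\end{cases}
\]
This vector vanishes at the marked elements. If $p\in C$ and $u_p=0$, then
$h_p=0$ and $\alpha_p=\beta_p$, so $h^-_p=0$. By \eqref{eq:abut}, the sum
$h^-_{p_0}+\cdots+h^-_{p_k}$ along a tight chain telescopes to
$h^-_{p_{k+1}}$. Hence $h^-\in\dir E$.

If $p<q$, then $\beta_p\leq L(u)<\theta$, so $h^-_p=h_p$. Let $p>q$. If
$p\notin C$, then $\alpha_p=u_p\geq U(u)$. If $p$ is bound, the part of a
tight chain that starts at $p$ is an upper chain of $q$ with value
$\alpha_p$, and again $\alpha_p\geq U(u)$. So $h^-_p=0$ for all $p>q$. The
terms of $L$ involve only coordinates below $q$, and those of $U$ only
coordinates above $q$. Therefore $h-h^-\in\dir S$ and $h^-\in\dir T$.
\end{proof}

\paragraph{The faces of $[g_-,g_+]_B$.}
Let $g_-$ and $-g_+$ be maxima of finitely many affine functions, with
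$g_-\leq g_+$ on $B$. Call a nonempty face $E$ of $B$ \emph{flat} if
$g_-=g_+$ on $E$. On a flat face both functions are convex and concave,
hence affine. If $E$ is not flat, the nonnegative concave function
$g_+-g_-$ is positive on $\relint E$. By maximizing a linear function
whose $z$-coefficient is negative, positive or zero, we find three kinds
of nonempty faces of $[g_-,g_+]_B$:
\begin{itemize}
\item \emph{lower} faces, the graphs of $g_-$ over the cells of $\YY(g_-)$;
\item \emph{upper} faces, the graphs of $g_+$ over the cells of $\YY(-g_+)$;
\item \emph{vertical} faces $[g_-,g_+]_E$, of dimension $\dim E+1$, for
the faces $E$ that are not flat.
\end{itemize}
A face is both lower and upper exactly when its projection is a flat face.
Faces of lower faces are lower, and faces of upper faces are upper. A face
lies in the vertical face over $E$ exactly when its projection lies in $E$.

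For a nonempty face $E$ of $B$, and for $s,t\geq0$ so small that
$s|L|+t|U|<1$ on $B$, put
\[
\Delta(E)=\Psi([0,U-L]_E)-\Psi([L,U]_E),\qquad Z_E(s,t)=[sL-tU,1]_E.
\]
The following is a flag version of \cite[Lemma~4.1]{Fourier}.

\begin{lemma}\label{lem:identity}
For small $s,t>0$ we have
\[
\Delta(E)=\Psi(Z_E(s,t))-\Psi(Z_E(s,0))-\Psi(Z_E(0,t))+\Psi(Z_E(0,0)).
\]
\end{lemma}
\begin{proof}
Here ``flat'' refers to the pair $L,U$. The four subdivisions agree on a
flat face, so both sides vanish if $E$ is flat. Otherwise all six
polytopes have dimension $\dim E+1$. A flag of any of them consists of a
possibly empty chain of nonvertical faces, all lower or all upper,
followed by the vertical faces over a chain
$E_1\subsetneq\cdots\subsetneq E_k=E$. Fix the latter chain and the set $I$
of dimensions in the former; this fixes the weight. Let $N(\YY)$ be the
number of chains of cells of $\YY$ in $E_1$ with set of dimensions $I$,
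and let $N_0$ be the number of such chains that consist of flat faces.

The four polytopes on the right have $N(\YY)+N(\BB)-[I=\varnothing]$ such
flags, for $\YY=\RR,\SSS,\TT,\BB$ in turn. Their alternating sum is
$N(\RR)-N(\SSS)-N(\TT)+N(\BB)$. If $E_1$ is flat, this is zero, and the two
polytopes on the left have no such flags. Otherwise they have
$N(\BB)+N(\RR)-N_0$ and $N(\SSS)+N(\TT)-N_0$ such flags, and the
difference is the same alternating sum.
\end{proof}

\section{The lower bound}\label{sec:bound}
\begin{theorem}\label{thm:switch}
For every switch we have $\Delta(B)\geq0$, and $\Delta(B)\geq\Pyr\Delta(F)$
for every nonempty facet $F$ of the base $B$.
\end{theorem}

Sections~\ref{subsec:sweep} and~\ref{subsec:facet} give recursions with
nonnegative coefficients for a single polytope. Section~\ref{subsec:family}
applies them to alternating sums such as the one in
Lemma~\ref{lem:identity}, and Section~\ref{subsec:proof} concludes.

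\subsection{Sweeping a polytope}\label{subsec:sweep}
For $\xi$ generic for $Q$, let $\Phi(Q,\xi)$ be the total weight of the
flags whose least face lies in $\{\xi>0\}$, and put
\[
A(Q,\xi)=\Phi(Q,\xi)-\bb\,\Psi(Q^\xi).
\]
Both are zero for $Q=\varnothing$, and both depend only on the face
lattice and on the signs of $\xi$ at the vertices. For the constant
function $1$ we have $A(Q,1)=\Psi(Q)$. Sorting flags by their least face
gives
\begin{equation}\label{eq:split}
\Psi(Q)=\Phi(Q,\xi)+\Phi(Q,-\xi)+\ee\,\Psi(Q^\xi)
=A(Q,\xi)+A(Q,-\xi)+\cc\,\Psi(Q^\xi).
\end{equation}
We shall use the following computation twice.

\begin{lemma}\label{lem:algebra}
Let $K$ and finitely many $K_v$ be polytopes with generic functions $\xi$
and $\xi_v$. Suppose that, for some polynomials $Y_v$,
\begin{align*}
\Phi(K,\xi)&=\sum_v\bigl(Y_v+\bb\,\Psi(K_v)+\ee\,\Phi(K_v,\xi_v)\bigr),\\
\Phi(K,\xi)+\ee\,\Psi(K^\xi)&=\sum_v\bigl(Y_v+\bb\,\Psi(K_v)+\ee\,\Phi(K_v,-\xi_v)\bigr).
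\end{align*}
Then $A(K,\xi)=\sum_v\bigl(Y_v+\cc\,A(K_v,\xi_v)+\dd\,\Psi(K_v^{\xi_v})\bigr)$.
\end{lemma}
\begin{proof}
Write $\Phi_v^\pm=\Phi(K_v,\pm\xi_v)$ and $\Psi_v^0=\Psi(K_v^{\xi_v})$.
Subtracting the two equations and cancelling $\ee$ gives
$\Psi(K^\xi)=\sum_v(\Phi_v^--\Phi_v^+)$. By \eqref{eq:split} for $K_v$,
the polynomial $A(K,\xi)$ is therefore the sum of the terms
\[
Y_v+\bb(\Phi_v^++\Phi_v^-+\ee\Psi_v^0)+\ee\Phi_v^+-\bb(\Phi_v^--\Phi_v^+)
=Y_v+\cc\Phi_v^++\bb\ee\Psi_v^0.
\]
Now use $\Phi_v^+=A(K_v,\xi_v)+\bb\Psi_v^0$ and $\cc\bb+\bb\ee=\dd$.
\end{proof}

If $\xi$ takes distinct nonzero values at the vertices of $Q$, we put
$\xi_v=\xi-\xi(v)$ and $R_v=(Q_v)^{\xi_v}$ for each vertex $v$. At the
vertex of $Q_v$ on an edge $vw$, the sign of $\xi_v$ is that of
$\xi(w)-\xi(v)$. The next lemma is Lee's sweeping formula \cite{Lee},
written for a half-space.

\begin{lemma}\label{lem:sweep}
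If $\dim Q\geq1$ and $\xi$ takes distinct nonzero values at the vertices,
then
\begin{equation}\label{eq:A}
A(Q,\xi)=\sum_{v:\,\xi(v)>0}\bigl(\cc\,A(Q_v,\xi_v)+\dd\,\Psi(R_v)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Sort the flags whose least face $G$ lies in $\{\xi>0\}$ by the vertex $v$
at which $\xi$ is smallest on $G$. Those with $G=\{v\}$ have total weight
$\bb\Psi(Q_v)$. The others are those with $G_v\subseteq\{\xi_v>0\}$, of
total weight $\ee\Phi(Q_v,\xi_v)$. This is the first equation of
Lemma~\ref{lem:algebra}, with $K=Q$, $K_v=Q_v$ and $Y_v=0$. For the
second, sort the flags whose least face has a positive vertex by the
vertex at which $\xi$ is largest on that face.
\end{proof}

\subsection{Sweeping along a facet}\label{subsec:facet}
Say that $Q$ is \emph{sided} by an affine function $\eta$ if $\eta\geq0$
on $Q$ and $F=Q\cap\{\eta=0\}$ is a facet or is empty. Every section of
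$Q$ is then sided by $\eta$ as well. Let $\xi$ be generic for $F$, let
$\varepsilon>0$ be sufficiently small and $N$ sufficiently large, and put
$M=Q^{\eta-\varepsilon}$. Define
\begin{gather*}
\omega(Q)=A(Q,\eta-\varepsilon),\qquad
\mu(Q,\xi)=A(M,\xi)-A(F,\xi),\\
\nu(Q,\xi)=A(Q,\xi-N\eta)-\partial A(F,\xi).
\end{gather*}
The last expression makes sense because $A$ is a polynomial in $\cc$ and
$\dd$, by \eqref{eq:A} and induction.

Call a face $G$ of $Q$ \emph{adjacent} if it meets $F$ but does not lie in
$F$. The nonempty faces of $M$ are the sets $G\cap M$ with $G$ adjacent.
The vertices of $G\cap M$ lie on the edges of $G$ that leave $F$, close to
$F$, and each vertex of $G\cap F$ is on such an edge. Hence
\begin{equation}\label{eq:signs}
\text{$\xi$ takes the same set of signs on the vertices of $G\cap M$ and
of $G\cap F$.}
\end{equation}
It follows that $\omega$, $\mu$ and $\nu$ depend only on the face lattice
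of $Q$, on $F$, and on the signs of $\xi$ at the vertices of $F$. We have
$\mu=\nu=0$ if $F=\varnothing$. The same holds if $Q$ is a segment and $F$
is a vertex, because $A$ vanishes on a segment with at most one positive
vertex. Applying \eqref{eq:split} to $\eta-\varepsilon$ and subtracting
$\cc\Psi(F)+\partial\Psi(F)$ gives
\begin{equation}\label{eq:defect}
\Psi(Q)-\Pyr\Psi(F)=\omega(Q)+\nu(Q,1)+\cc\,\mu(Q,1).
\end{equation}

\begin{lemma}\label{lem:facet}
Let $Q$ be sided and $\dim Q\geq2$. Let $\xi$ take distinct nonzero values
at the vertices, and negative values at those outside $F$. Then, with sums
over the vertices $v$ such that $\xi(v)>0$,
\begin{align}
\mu(Q,\xi)&=\sum_v\bigl(\omega(Q_v)+\cc\,\mu(Q_v,\xi_v)+\dd\,\mu(R_v,1)\bigr),
\label{eq:mu}\\
\nu(Q,\xi)&=\sum_v\bigl(\cc\,\nu(Q_v,\xi_v)+\dd\,\mu(Q_v,\xi_v)
+\dd\,\nu(R_v,1)+\dd\cc\,\mu(R_v,1)\bigr).\label{eq:nu}
\end{align}
\end{lemma}
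\begin{proof}
We may assume $F\neq\varnothing$. Each $v$ in the sums lies in $F$. The
zero sets of $\eta$ on $Q_v$ and on $R_v$ are $F_v$ and $F_v^{\xi_v}$. Put
$M_v=(Q_v)^{\eta-\varepsilon}$, so that
$M_v^{\xi_v}=R_v^{\eta-\varepsilon}$.

\emph{The recursion for $\mu$.} Consider the flags of $M$ whose least face
$G\cap M$ lies in $\{\xi>0\}$. By \eqref{eq:signs}, this condition says
that $\xi(v)>0$, where $v$ is the vertex at which $\xi$ is smallest on
$G\cap F$. Fix $v$. Replacing each face $H\cap M$ of the flag by $H_v$
gives a flag of $Q_v$ with the same weight. We obtain in this way exactly
the flags of $Q_v$ whose least face $G_v$ is of one of two kinds: it
misses $F_v$, or it is adjacent and $\xi_v>0$ on $G_v\cap F_v$. The first
kind has total weight
$\Phi(Q_v,\eta-\varepsilon)=\omega(Q_v)+\bb\Psi(M_v)$. By
\eqref{eq:signs} for $Q_v$, the second has total weight
$\ee\Phi(M_v,\xi_v)$. This is the first equation of
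Lemma~\ref{lem:algebra}, with $K=M$, $K_v=M_v$ and $Y_v=\omega(Q_v)$. For
the second, take the flags of $M$ whose least face has a positive vertex,
and sort them by the vertex at which $\xi$ is largest on $G\cap F$. We get
\[
A(M,\xi)=\sum_v\bigl(\omega(Q_v)+\cc\,A(M_v,\xi_v)
+\dd\,\Psi(R_v^{\eta-\varepsilon})\bigr).
\]
Subtracting \eqref{eq:A} for $F$ proves \eqref{eq:mu}.

\emph{The recursion for $\nu$.} The function $\xi$ is already negative at
the vertices outside $F$, and $\xi_v$ is negative at the vertices of $Q_v$
outside $F_v$. So the term $-N\eta$ can be omitted in $\nu(Q,\xi)$ and in
$\nu(Q_v,\xi_v)$. Apply \eqref{eq:A} to $Q$ and to $F$, and use
$\partial(\cc x+\dd y)=\cc\,\partial x+\dd x+\dd\Pyr y$. This gives
\[
\nu(Q,\xi)=\sum_v\Bigl(\cc\,\nu(Q_v,\xi_v)
+\dd\bigl(\Psi(R_v)-\Pyr\Psi(F_v^{\xi_v})-A(F_v,\xi_v)\bigr)\Bigr).
\]
By \eqref{eq:defect} for $R_v$, it remains to show that
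$\omega(R_v)=A(M_v,\xi_v)$. A face $G$ of $Q_v$ meets $R_v$ in a nonempty
face that lies in $\{\eta>\varepsilon\}$ exactly when $\xi_v$ takes both
signs on $G$ but not on $G\cap F_v$. Since all positive vertices lie in
$F_v$, this means that $G$ is adjacent and $\xi_v>0$ on $G\cap F_v$.
Equivalently, $G$ meets $M_v$ in a nonempty face that lies in
$\{\xi_v>0\}$. The flags of $Q_v$ with such a least face therefore have
total weight $\ee\Phi(R_v,\eta-\varepsilon)=\ee\Phi(M_v,\xi_v)$. Cancel
$\ee$ and subtract $\bb\Psi(R_v^{\eta-\varepsilon})=\bb\Psi(M_v^{\xi_v})$.
\end{proof}

\subsection{Transverse families}\label{subsec:family}
Let $r\geq0$. The parameter $\tau$ ranges over a box $[0,\kappa)^r$, which
we shrink whenever convenient. Its \emph{support}
$\supp\tau\subseteq\{1,\ldots,r\}$ indexes its positive coordinates.

\begin{definition}\label{def:family}
A \emph{transverse family} consists of finitely many \emph{cells} $G$.
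Each is a nonempty polytope $G(\tau)$ of constant dimension that depends
continuously on $\tau$ in the Hausdorff metric. We require the following.
\begin{enumerate}
\item[(F1)] For every $\tau$, the relative interiors of the cells
partition a polytope $Q(\tau)$. If $\tau$ has full support, the cells are
the nonempty faces of $Q(\tau)$.
\item[(F2)] The collection of sets $\{G:G(\tau)\subseteq\Gamma\}$, for the
faces $\Gamma$ of $Q(\tau)$, depends only on $\supp\tau$.
\item[(F3)] For each cell $G$ there is a set $J(G)$ such that $G(\tau)$
lies in a face of $Q(\tau)$ of dimension $\dim G$ if and only if
$J(G)\subseteq\supp\tau$.
\end{enumerate}
\end{definition}

Thus the vertices of $Q(\tau)$ are the points $v(\tau)$ for the $0$-cells
$v$ with $J(v)\subseteq\supp\tau$. The face lattice of $Q(\tau)$, with its
vertices labelled by $0$-cells, depends only on $\supp\tau$. An affine
function $\xi$ is \emph{generic} for the family if $\xi(v(0))\neq0$ for
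all $0$-cells $v$; we then shrink the box so that the sign of
$\xi(v(\tau))$ is constant. The family is \emph{sided} by $\eta$ if every
$Q(\tau)$ is sided by $\eta$ and, for each $0$-cell $v$, the number
$\eta(v(\tau))$ is either always zero or always positive. We write
$F(\tau)$ for the zero set of $\eta$ on $Q(\tau)$.

\begin{lemma}\label{lem:closure}
The following operations turn a transverse family into a transverse
family, possibly empty, and a sided family into a sided family:
\begin{enumerate}
\item[(i)] fixing the coordinates of $\tau$ in a set $J_0$ at positive values;
\item[(ii)] passing to the sections $Q(\tau)^\xi$, for a generic $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), replace $J(G)$ by $J(G)\setminus J_0$.

For (ii), first let $\tau$ have full support. Then $G(\tau)$ is the convex
hull of the points $v(\tau)$ for a fixed set of $0$-cells $v$. By
continuity, this holds for all $\tau$. The new cells are the sets
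$G(\tau)^\xi$ for those $G$ that have $0$-cells of both signs; the other
cells miss the hyperplane $\xi=0$. The set $G(\tau)^\xi$ is the convex hull
of the points where this hyperplane meets the segments between $0$-cells
of $G$ of opposite signs, so it varies continuously. It has dimension
$\dim G-1$ and relative interior $\relint G(\tau)\cap\{\xi=0\}$. This gives
(F1). The nonempty faces of $Q(\tau)^\xi$ are the sections $\Gamma^\xi$ of
the cut faces $\Gamma$. Since $G(\tau)^\xi$ meets $\relint G(\tau)$, we
have $G(\tau)^\xi\subseteq\Gamma^\xi$ if and only if
$G(\tau)\subseteq\Gamma$. This gives (F2) and (F3). Finally, a new
$0$-cell lies inside an old $1$-cell, and $\eta$ vanishes there exactly
when it vanishes at both ends.
\end{proof}

If a polynomial $\Theta(\tau)$ depends only on $\supp\tau$, we put
\[
\delta\Theta=\sum_{J\subseteq\{1,\ldots,r\}}(-1)^{r-|J|}\,\Theta(\tau_J),
\qquad\text{where }\supp\tau_J=J.
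\]

\begin{proposition}\label{prop:family}
Every transverse family satisfies $\delta\Psi(Q)\geq0$. Every sided
transverse family satisfies $\delta\Psi(Q)\geq\Pyr\delta\Psi(F)$.
\end{proposition}

For $r=0$ these are Stanley's nonnegativity theorem \cite{StanleyCD} and
an inequality of Billera and Ehrenborg \cite{BE}. For $r=1$ the first
inequality is a form of the monotonicity under subdivision proved by
Ehrenborg and Karu \cite{EK}. We need $r=2$.

\begin{proof}
We show by induction on $n=\dim Q(\tau)$, for all $r$ at once, that
\begin{equation}\label{eq:claim}
\delta A(Q,\xi)\geq0,\qquad\delta\mu(Q,\xi)\geq0,\qquad\delta\nu(Q,\xi)\geq0
\end{equation}
for every generic $\xi$, the last two inequalities for sided families. The
first includes $\delta\Psi(Q)\geq0$ and $\delta\omega(Q)\geq0$, as the
cases $\xi=1$ and $\xi=\eta-\varepsilon$. By \eqref{eq:defect}, this will
prove the proposition.

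Everything vanishes for the empty family. If $n=0$, then $A(Q(\tau),\xi)$
is the constant $0$ or $1$, and $\delta A$ is this constant for $r=0$ and
zero for $r>0$. If $n\leq1$, then $\mu=\nu=0$.

In the remaining cases, let $\Theta$ be the one of $A,\mu,\nu$ under
consideration. We first modify $\xi$ without changing $\Theta$. For $\mu$
and $\nu$, subtract a large multiple of $\eta$, so that $\xi$ is negative
at all $0$-cells outside $F$. In all three cases, perturb $\xi$ so that it
takes distinct values at the points $v(0)$, which are distinct by (F1).
Shrink the box so that the signs and the order of the numbers
$\xi(v(\tau))$ are constant.

Now \eqref{eq:A}, \eqref{eq:mu} or \eqref{eq:nu} writes $\Theta(\tau)$ as
a sum of terms $\Theta_v(\tau)$, over the positive $0$-cells $v$ with
$J(v)\subseteq\supp\tau$. Each term is determined by the labelled face
lattice, the order of the vertices and, in the sided case, $F$. So it
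depends only on $\supp\tau$, and
\[
\delta\Theta=\sum_{v\text{ positive}}\ \sum_{J\supseteq J(v)}
(-1)^{r-|J|}\,\Theta_v(\tau_J).
\]
Fix $v$, and pass to the family of Lemma~\ref{lem:closure}(i) with
$J_0=J(v)$. In this family $v(\tau)$ is a vertex for every $\tau$,
including $\tau=0$, and the inner sum above is $\delta\Theta_v$.

Choose a hyperplane that strictly separates $v(0)$ from all other
$0$-cells $w(0)$. By Lemma~\ref{lem:closure}(ii), the sections by this
hyperplane form a transverse family, and they are the vertex figures of
$Q(\tau)$ at $v(\tau)$. Each $0$-cell of this family lies inside a
$1$-cell $vw$. For small $\tau$, both $\xi-\xi(v(\tau))$ and the fixed
function $\xi'=\xi-\xi(v(0))$ have there the sign of
$\xi(w(0))-\xi(v(0))$. Hence $\xi'$ is generic for the family of vertex
figures, and it can replace $\xi_v$ in $\Theta_v$. By
Lemma~\ref{lem:closure}(ii) again, the resulting polytopes $R_v$ also form
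a transverse family.

Both new families have dimension less than $n$ or are empty, and they are
sided if the original one is. Every summand of $\Theta_v$ is a
$\cc\dd$-word times one of $A,\Psi,\omega,\mu,\nu$, evaluated on one of
these two families. So $\delta\Theta_v\geq0$ by induction, which proves
\eqref{eq:claim}.
\end{proof}

\subsection{Proof of the inequalities}\label{subsec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:switch}]
We check that the polytopes $Z_B(s,t)$ form a transverse family with
$r=2$. The cells are the sets $E\times\{1\}$ and $Z_E(s,t)$ for the
nonempty faces $E$ of $B$, and the graphs of $sL-tU$ over the cells of
$\RR$. The lower faces of $Z_B(s,t)$ lie over the cells of $\BB$, $\SSS$,
$\TT$ or $\RR$ when the support of $(s,t)$ is $\varnothing$, $\{1\}$,
$\{2\}$ or $\{1,2\}$, respectively. So (F1) and (F2) follow from the
description of the faces in Section~\ref{sec:switch}.

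Cells of the first two kinds are always faces, and they satisfy (F3) with
$J(G)=\varnothing$. Let $G$ be the graph over $R\in\RR$. Choose
$u\in\relint R$, and let $E,S,T$ be as in
Proposition~\ref{prop:transverse}. For the four supports, the smallest
face that contains $G$ has dimension $\dim E$, $\dim S$, $\dim T$ and
$\dim R$, respectively. By that proposition,
\[
\dim E-\dim R=(\dim S-\dim R)+(\dim T-\dim R),
\]
and both summands are nonnegative. So (F3) holds if we put $2\in J(G)$
exactly when $\dim S>\dim R$, and $1\in J(G)$ exactly when $\dim T>\dim R$.

If $F$ is a nonempty facet of $B$, defined by a valid inequality
$\eta(u)\geq0$, then the family is sided by $\eta$, with facets
$Z_F(s,t)$. By Lemma~\ref{lem:identity} we have
$\delta\Psi(Z_B)=\Delta(B)$ and $\delta\Psi(Z_F)=\Delta(F)$. Now apply
Proposition~\ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}(a),(b) and Theorem~\ref{thm:main}(a)]
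Switch the elements of $C'\setminus C$ one at a time. By
\eqref{eq:fibres}, $D_{C,C'}(P,\lambda)$ is the sum of the polynomials
$\Delta(B)$ of these switches, so Theorem~\ref{thm:switch} gives
Theorem~\ref{thm:marked}(a).

For (b), replacing $C$ by $C\cup\{p\}$ leaves the right side unchanged
and, by (a), does not increase the left side. So we may assume $p\in C$.
Consider one of the switches, with base
$B=\OO_{C''}(P\setminus q,\lambda)$, where $p\in C''$. By
\eqref{eq:fibres}, applied to $p$ in $P\setminus q$, we have
$B=[0,U_p-L_p]_F$ with $F=\OO_{C''\setminus p}(P\setminus\{p,q\},\lambda)$.
We identify $F$ with the face $x_p=0$ of $B$. Assign to $p$ the interval
from the largest mark below it to the smallest mark above it, and extend
this schedule. We obtain a point of $B$ with $x_p>0$, so $F$ is a facet.
On $F$, omitting $p$ from a lower or upper chain of $q$ does not change
its value. Hence $\Delta(F)$ is the change of the $\cc\dd$-index at the
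switch of $q$ in $P\setminus p$. Summing $\Delta(B)\geq\Pyr\Delta(F)$ over
all switches proves (b).

Theorem~\ref{thm:main}(a) is the case $C=\varnothing$, $C'=P$ for the
poset $P$ with a least element marked $0$ and a greatest element marked
$1$ adjoined.
\end{proof}

\section{Sharpness and the equality cases}\label{sec:sharp}
We first compute the differences for $X_{k,l}$. Face numbers for general
ordinal sums were studied in \cite{FHL}.

\begin{proposition}\label{prop:X}
Put $\gamma_k=1+t(2+t)^k-(1+t)^{k+1}$. For $k,l\geq1$ we have
$F_{\CC(X_{k,l})}-F_{\OO(X_{k,l})}=\gamma_k\gamma_l$, in which the
coefficient of $t^2$ is $(2^k-k-1)(2^l-l-1)$. Moreover,
\[
D(X)=\cc^2\dd\cc+\cc^3\dd+\dd^2\cc+\dd\cc\dd+2\cc\dd^2.
\]
\end{proposition}
\begin{proof}
The slice of $\OO(X_{k,l})$ on which the middle coordinate equals $\theta$
is $[0,\theta]^k\times[\theta,1]^l$. So this polytope is the join of a
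$k$-cube and an $l$-cube. The middle element lies in every maximal chain,
so $\CC(X_{k,l})$ is a pyramid over the convex hull $W$ of
$[0,1]^k\times\{0\}$ and $\{0\}\times[0,1]^l$. Comparing the maxima of a
linear function on these two cubes shows that $W$ has two kinds of faces.
One kind is the convex hull of two faces that contain the origin, one from
each cube; here the dimensions add. The other is the join of two possibly
empty faces that miss the origin. With $y_k=(1+t)^k$ and
$x_k=1+t(2+t)^k-ty_k$, we get
\[
1+tF_{\OO(X_{k,l})}=(x_k+ty_k)(x_l+ty_l),\qquad
1+tF_{\CC(X_{k,l})}=(1+t)(x_kx_l+ty_ky_l).
\]
The second minus the first is $t(x_k-y_k)(x_l-y_l)=t\gamma_k\gamma_l$.

For $k=l=2$, the same description gives the faces of dimension at most $3$:
\begin{center}\small
\begin{tabular}{@{}lcccccc@{}}
\toprule
&vertices&edges&triangles&squares&tetrahedra&square pyramids\\
\midrule
$\OO(X)$&8&24&32&2&16&8\\
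$W$&7&17&16&2&4&4\\
$\CC(X)$&8&24&33&2&20&6\\
\bottomrule
\end{tabular}
\end{center}
For $I=\varnothing,\{0\},\{1\},\{2\},\{3\},\{0,2\},\{0,3\},\{1,3\}$, the
differences $f_I(\CC(X))-f_I(\OO(X))$ are therefore $0,0,0,1,2,3,6,8$.
Write $[w]$ for $[w]D(X)$ and use \eqref{eq:flag}. The first five values
give $[\cc^5]=[\dd\cc^3]=[\cc\dd\cc^2]=0$ and
$[\cc^2\dd\cc]=[\cc^3\dd]=1$. The last three then give, in turn,
$2+[\dd^2\cc]=3$, $5+[\dd\cc\dd]=6$ and $6+[\cc\dd^2]=8$. These are all
eight words of degree $5$.
\end{proof}

Since $\OO(X)$ has more square pyramids than $\CC(X)$, no injection of its
faces into those of $\CC(X)$ preserves both dimensions and inclusions. The
flag inequalities therefore cannot be explained by such a map.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b),(c)]
Delete the elements outside $P'$ one at a time. Part (a) gives
$D(P)\geq\Pyr^{n-m}D(P')$.

For sharpness we use the construction of \cite[Proposition~5.2]{Goel}.
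Adjoin a new least element to $P'$. The slices of the new order and chain
polytopes on which the new coordinate equals $\theta$ are
$\theta\mathbf1+(1-\theta)\OO(P')$ and $(1-\theta)\CC(P')$, where
$\mathbf1$ is the all-ones vector. So both polytopes are pyramids over the
old ones. After $n-m$ such steps we reach an $n$-element poset $P''$ with
\[
D(P'')=\Pyr^{n-m}D(P'),\qquad
F_{\CC(P'')}-F_{\OO(P'')}=(1+t)^{n-m}\bigl(F_{\CC(P')}-F_{\OO(P')}\bigr).
\]
Thus $P''$ attains both bounds, and the second inequality of (b) follows
from $D(P)\geq D(P'')$ and \eqref{eq:flag}. Part (c) follows from (b) and
Proposition~\ref{prop:X}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equality}]
If $P$ does not contain $X$, the two polytopes are unimodularly equivalent
\cite[Theorem~2.1]{HL}. Let $P$ contain $X$. Call a word \emph{late} if
one of its letters $\dd$ starts at a position $i\geq2$. The three words in
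the statement are the only words of degree $n$ that are not late. By
\eqref{eq:flag}, their coefficients are determined by $f_\varnothing=1$,
$f_0$ and $f_1$, so they vanish in $D(P)$ by \cite{Stanley,HLSS}.

All five late words of degree $5$ occur in $D(X)$. Every late word $w$ of
degree $n\geq6$ occurs in $\Pyr w'$ for some late word $w'$ of degree
$n-1$, found as follows. If the last $\dd$ of $w$ is followed by $\cc$,
delete this $\cc$. If $w$ ends in $\dd$ and contains another $\dd$,
replace the first $\dd$ by $\cc$. Otherwise $w=\cc^{n-2}\dd$, and we delete
the first letter. By induction and Theorem~\ref{thm:main}(c), all late
words have positive coefficients in $D(P)$.

If $I\subseteq\{0,1\}$, late words contribute nothing to \eqref{eq:flag}.
If $I$ contains some $i\geq2$, then the late word whose only $\dd$ starts
at position $\min(i,n-2)$ contributes a positive amount.
\end{proof}

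It remains to treat equality for marked posets. Facet counts of the kind
used below appear in \cite[Section~7]{FFLP} for ranked posets and in
\cite{FourierGap} for order ideals. The two unimodular maps are those of
\cite{FFLP}.

\begin{proof}[Proof of Theorem~\ref{thm:marked}(c)]
Equivalent polytopes have equally many facets. For the converse, it
suffices to show that each switch either gives an equivalent polytope or
increases the number of facets. If $L$ is affine on $B$, it agrees there
with one of its terms, whose linear part is integral. So
$(u,z)\mapsto(u,z-L(u))$ defines a unimodular equivalence. If $U$ is
affine, use $(u,z)\mapsto(u,U(u)-z)$.

Otherwise $B$ is not flat, and $\SSS$ and $\TT$ have $k\geq2$ and $l\geq2$
cells of dimension $\dim B$. We claim that any two such cells $S\in\SSS$
and $T\in\TT$ meet in full dimension. Then $\RR$ has $kl$ such cells. The
two polytopes in \eqref{eq:fibres} have equally many vertical facets, so
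the number of facets grows by $(kl+1)-(k+l)=(k-1)(l-1)>0$.

To prove the claim, let $m_-$ be the largest mark below $q$ and $m_+$ the
smallest mark above $q$, so that $m_-\leq L\leq U\leq m_+$. Choose
$u\in\relint S$ and $u'\in\relint T$, and consider the strictly increasing
functions
\[
\rho_-(y)=\min\Bigl(y,\frac{y+m_-}2\Bigr),\qquad
\rho_+(y)=\max\Bigl(y,\frac{y+m_+}2\Bigr).
\]
Give each $p<q$ the image under $\rho_-$ of its interval in the earliest
schedule of $u$. Give each $p>q$ the image under $\rho_+$ of its interval
in the latest schedule of $u'$. Together with the marks, these intervals
form a schedule. Indeed, $\rho_-$ fixes the marks below $q$ and increases
no number, $\rho_+$ fixes the marks above $q$ and decreases no number, and
$(m_-+m_+)/2$ lies between the two groups of intervals. Extend this
schedule to $P\setminus q$, and let $u''\in B$ be its point.

A lower chain of $q$ is active at $u$ exactly when its intervals abut and
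the last one ends at $\max_{p<q}\beta_p$. This condition is preserved by
$\rho_-$, so the same lower chains are active at $u''$. As $S$ has full
dimension, their terms all define the same function $\ell$ on $B$, and
$S=\{L=\ell\}$. Hence $S$ contains a neighborhood of $u''$ in $B$. By the
dual argument, so does $T$, and the claim follows.
\end{proof}

\end{document}
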